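\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\irrep}{\mathsf{Irrep}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KZ}{\mathtt{KZ}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{On the almost semisimple category $\cO$ of $G(m,1,n)$: a proof without the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vale's description of category $\cO$ for the rational Cherednik algebra of $G(m,1,n)$ when the $\KZ$ functor separates simples. The proof uses general properties of category $\cO$, parabolic induction and restriction, and the branching rule for $G(m,1,n)$. It needs no representation theory of the Ariki-Koike algebra and no calculation with the parameters.
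\end{abstract}

\maketitle

\section{Introduction}
Let $W=G(m,1,n)$ with $m,n>1$. In \cite{Vale}, Vale described category $\cO$ for the rational Cherednik algebra of $W$ under the assumption that $\KZ$ separates simples, obtaining an analogue of the results of \cite{BEG} for $S_n$. His proof goes through the Ariki-Koike algebra. He locates the parameters using Ariki's semisimplicity criterion \cite{A1} and the classification of simple modules by Kleshchev multipartitions \cite{A2}. He then takes a finite-dimensional module from \cite{CE}, and finds the blocks from the theorem of Lyle and Mathas \cite{LM} by a series of lemmas on residues. The composition multiplicities come last. Multiplicities and supports have since been determined for general parameters (see \cite{RSVV}, \cite{Lo}), but by much deeper methods.

The purpose of this note is to prove the whole of Vale's theorem (Theorem \ref{mainthm} below) without any of these results. We argue in the opposite order. If only one simple object is killed by $\KZ$, then all the other projective covers are injective, and this already forces the shape of the decomposition matrix, for any complex reflection group. In particular, the class of the exceptional simple object is an alternating sum of at most $n+1$ irreducible characters of $W$. Inducing from a proper parabolic subgroup would give too many characters, and so this object is finite-dimensional. The branching rule then identifies the terms of the sum.

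\section{Acknowledgements}
Several of the ideas below are due to others. The closest precedent for Lemma \ref{chain} is a theorem of Persson Westin \cite[Theorem 1]{PW}. It determines, by induction and using tilting modules, the connected quasi-hereditary algebras which have a simple-preserving duality and just one non-injective indecomposable projective. We need only the multiplicities, and give a direct argument which does not assume a duality. The same multiplicities were obtained from the Hecke algebra in \cite{BEG} and, for blocks of defect one, in \cite{Ro}. Testing for finite dimension by parabolic restriction is due to Bezrukavnikov and Etingof \cite{BE}, and parabolic subgroups are used to constrain lowest weights in \cite{GGJL}. The Koszul complex is used in Lemma \ref{identify} as it is in \cite{BEG}, \cite{Go} and \cite[Theorem 2.3]{CE}. Formula \eqref{norm} comes from the fact that multipartitions form a differential poset in the sense of Stanley \cite{St}.

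\section{The rational Cherednik algebra}
\subsection{}
We shall pass between $W$ and its subgroups, so in this section $G\subset GL(V)$ is any complex reflection group. We allow $G=1$ and $V=0$. Fix a conjugation-invariant function $c$ on the reflections of $G$, and let $H_c(G)$ be the rational Cherednik algebra, as in \cite[Section 2.1]{BE}. Let $\cO(G)$ be the category of $H_c(G)$--modules which are finitely generated over $\C[V]$ and on which $V$ acts locally nilpotently. Its objects have finite length.

For $\tau\in\irrep(G)$, the standard module $M(\tau)$ equals $\C[V]\otimes\tau$ as a $\C[V]*G$--module. It has a simple head $L(\tau)$, with projective cover $P(\tau)$, and the $L(\tau)$ are the distinct simple objects of $\cO(G)$. The Euler element of $H_c(G)$ acts on the degree $d$ part of $M(\tau)$ by a scalar $h(\tau)+d$. Fix a total order $<$ on $\irrep(G)$ such that $\sigma<\tau$ whenever $\mathrm{Re}\,h(\sigma)<\mathrm{Re}\,h(\tau)$.

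\subsection{Rank and the KZ functor}\label{rank}
We identify $K_0(\cO(G))$ with the group of virtual characters of $G$ by $[M(\tau)]\mapsto\tau$. The usual inner product and norm on characters are written $\langle\ ,\ \rangle$ and $\|\ \|$. For $N\in\cO(G)$, let $\rk N$ be the generic rank of $N$ over $\C[V]$. Since rank is additive and $\rk M(\tau)=\dim\tau$, the rank of $N$ is the value of $[N]$ at $1\in G$.

Call $N$ \emph{torsion} if $\rk N=0$, and let $T(G)\subset K_0(\cO(G))$ be the subgroup spanned by the classes of torsion objects. The classes of the torsion simple objects form a $\Z$--basis of $T(G)$.

The functor $\KZ$ of \cite{GGOR} sends $N$ to the monodromy of the flat vector bundle which $N$ defines away from the reflecting hyperplanes. All we need to know about it is that $\KZ(N)=0$ if and only if $N$ is torsion.

\subsection{Projective objects}
We use the following facts from \cite{GGOR}.
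\begin{enumerate}
\item[(O1)] If $L(\sigma)$ occurs in the radical of $M(\tau)$, then $h(\sigma)-h(\tau)$ is a positive integer. The module $P(\tau)$ has a filtration by standard modules in which $M(\tau)$ occurs once and every other factor $M(\sigma)$ has $\sigma<\tau$. Also, $\Ext^1(M(\tau),M(\sigma))=0$ unless $\sigma<\tau$ \cite[Lemma 2.14, Corollary 2.10, Lemma 2.9]{GGOR}.
\item[(O2)] BGG reciprocity holds: $[P(\tau):M(\sigma)]=[M(\sigma):L(\tau)]$ \cite[Section 2.6.2, Proposition 3.3]{GGOR}.
\item[(O3)] If $L(\tau)$ is not torsion, then $P(\tau)$ is injective \cite[Proposition 5.21]{GGOR}.
\end{enumerate}

\subsection{Parabolic subgroups}\label{parabolic}
Let $G_b$ be the stabiliser of $b\in V$. We regard it as a reflection group on $V/V^{G_b}$, with the parameter obtained by restricting $c$. In \cite[Section 3.5]{BE}, exact functors
$$\Res_b:\cO(G)\to\cO(G_b),\qquad \Ind_b:\cO(G_b)\to\cO(G)$$
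are constructed. On Grothendieck groups they are ordinary restriction and induction of characters \cite[Proposition 3.14]{BE}. The functor $\Res_b$ is completion at the orbit of $b$ followed by an equivalence, so $\Res_bN=0$ if and only if $b$ lies outside the support of the $\C[V]$--module $N$.

\begin{lem}
\begin{enumerate}
\item[(a)] Induction of characters maps $T(G_b)$ into $T(G)$, and restriction maps $T(G)$ into $T(G_b)$.
\item[(b)] If $T(G_b)=0$ for all $b\neq0$, then every torsion object of $\cO(G)$ is finite-dimensional.
\item[(c)] If $T(G_1)=0$ and $T(G_2)=0$, then $T(G_1\times G_2)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Induction and restriction of characters preserve the property of vanishing at $1$. So $\Ind_b$ and $\Res_b$ take torsion objects to torsion objects, which gives (a). In (b), a torsion object $N$ has $\Res_bN=0$ for all $b\ne0$, so it is a finitely generated $\C[V]$--module supported at the origin. For (c), the simple objects of $\cO(G_1\times G_2)$ are the modules $L(\tau_1)\otimes L(\tau_2)$, and rank is multiplicative.
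\end{proof}

\section{A condition on KZ}
\subsection{}
From now on $W=G(m,1,n)$ acts on $\h=\C^n$, the parameter $c$ is arbitrary, and $\cO=\cO(W)$. We write $y_1,\ldots,y_n$ for the standard basis of $\h$ and $x_1,\ldots,x_n$ for the coordinate functions. For $1\le q\le m-1$, let $\h_q$ be the $n$--dimensional representation of $W$ spanned by $x_1^q,\ldots,x_n^q$.

\begin{defn}[\cite{Vale}]
The functor $\KZ$ \emph{separates simples} if nonisomorphic simple objects of $\cO$ have nonisomorphic images under it.
\end{defn}

\subsection{}\label{mainthm}
Here is the main theorem of \cite{Vale}.
\begin{thm}
Let $m,n>1$. Assume that $\KZ$ separates simples and that $\cO$ is not semisimple. Then:
\begin{enumerate}
\item Exactly one simple object of $\cO$ is finite-dimensional, and it is $L(\chi)$ for a linear character $\chi$ of $W$.
\item We have $\dim L(\chi)=r^n$, where $r$ is a positive integer and $m\nmid r$.
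\item Let $1\le q\le m-1$ satisfy $q\equiv r \pmod m$. Then $M(\tau)=L(\tau)$ for every $\tau$ other than the $\wedge^i\h_q\otimes\chi$, $0\le i\le n$.
\item There is a decomposition $\cO=\cO^\wedge\oplus\cO^{ss}$, in which the $L(\wedge^i\h_q\otimes\chi)$ generate $\cO^\wedge$, the remaining simple objects generate $\cO^{ss}$, and $\cO^{ss}$ is semisimple.
\item For $0\le i,j\le n$, the multiplicity $[M(\wedge^i\h_q\otimes\chi):L(\wedge^j\h_q\otimes\chi)]$ is $1$ if $j\in\{i,i+1\}$, and is $0$ otherwise.
\end{enumerate}
\end{thm}

\subsection{}
The hypothesis on $\KZ$ will be used only to say that $\cO$ has at most one torsion simple object. Section \ref{wreath} collects what we need about the characters of $W$. In Sections \ref{chain} and \ref{resolution} we find the multiplicities and resolve the torsion simple object by standard modules. In Section \ref{identify} we identify these standard modules, assuming that the object is finite-dimensional. That assumption is proved in Sections \ref{symmetric} and \ref{finite}.

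\section{The characters of $G(m,1,n)$}\label{wreath}
\subsection{}\label{labels}
Put $W_t=G(m,1,t)$, with $W_0=1$, and let $\e=e^{2\pi i/m}$. The following facts are standard (see \cite[Chapter I, Appendix B]{Mac}). The irreducible representations of $W_t$ are labelled by the multipartitions $\lambda=(\lambda^{(0)},\ldots,\lambda^{(m-1)})$ of $t$. We let component $q$ correspond to the character $\e\mapsto\e^{-q}$ of the cyclic group. If $\lambda$ has only one nonempty component, then its restriction to $S_t$ is the irreducible representation labelled by that component.

The linear characters are the multipartitions consisting of a single row or a single column. There are $2m$ of them when $t>1$, and each linear character of $W_t$ extends to $W_{t+1}$. Tensoring with a linear character permutes the components cyclically and possibly transposes all of them. The representation $\h_q$ of $W_n$ has a row of $n-1$ nodes in component $0$ and one node in component $q$.

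\subsection{}\label{branching}
Let $t\ge1$. The restriction $\Res\lambda$ of $\lambda$ to $W_{t-1}$ is the sum of the multipartitions obtained by removing one node from $\lambda$, each taken once. Likewise, the character $\Ind\lambda$ of $W_{t+1}$ is obtained by adding one node.

If $\lambda\ne\mu$, then $\Res\lambda$ and $\Res\mu$ have at most one common constituent, namely $\lambda\cap\mu$. They have one exactly when $\Ind\lambda$ and $\Ind\mu$ have one, namely $\lambda\cup\mu$. Moreover $\lambda$ has $m$ more addable nodes than removable nodes. It follows that for every virtual character $\varphi$ of $W_t$,
\begin{equation}\label{norm}
\|\Ind\varphi\|^2=\|\Res\varphi\|^2+m\|\varphi\|^2.
\end{equation}
In particular, $\Ind$ is injective.

\subsection{}\label{stabilisers}
The stabiliser in $W_t$ of a point of $\C^t$ is conjugate to a group $S_{k_1}\times\cdots\times S_{k_p}\times W_s$, where $s$ is the number of zero coordinates. For example, $W_{t-1}$ is the stabiliser of $y_t$, and for $1\le k\le t$ the group $S_k$ is the stabiliser of $(1,\ldots,1,2,3,\ldots,t-k+1)$.

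\section{Proof of Theorem \ref{mainthm}}
\subsection{Multiplicities}\label{chain}
In this subsection and the next, $G\subset GL(V)$ is again any complex reflection group.

\begin{lem}
If $\cO(G)$ has no torsion simple object, then it is semisimple. If it has exactly one, say $L(\lambda_0)$, then there is a chain $\lambda_0<\lambda_1<\cdots<\lambda_\ell$ in $\irrep(G)$, with $\ell\ge1$, such that:
\begin{enumerate}
\item[(a)] if $\tau$ is not in the chain, then $M(\tau)=L(\tau)$, and this object is projective and injective;
\item[(b)] $M(\lambda_\ell)=L(\lambda_\ell)$, and for $i<\ell$ the composition factors of $M(\lambda_i)$ are $L(\lambda_i)$ and $L(\lambda_{i+1})$, each occurring once.
\end{enumerate}
\end{lem}
\begin{proof}
Whenever $L(\tau)$ is not torsion, let $f(\tau)\le\tau$ be the least $\sigma$ such that $M(\sigma)$ occurs in $P(\tau)$. By the vanishing of $\Ext^1$ in (O1), the copies of $M(f(\tau))$ can be moved to the bottom of the filtration, where they form a direct sum. But $P(\tau)$ is an indecomposable injective by (O3), so it has a simple socle. Hence there is only one copy, and $P(\tau)$ is the injective envelope of $M(f(\tau))$. It follows that \emph{$f$ is injective}.

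Suppose $f(\tau)=\tau$. Then $M(\tau)=P(\tau)$ is projective and injective, so it is a direct summand of any object of which it is a subquotient. Therefore it occurs in no $P(\sigma)$ with $\sigma\ne\tau$, and (O2) gives $M(\tau)=L(\tau)$.

Suppose $f(\tau)<\tau$. By injectivity, $f(\tau)$ is not a fixed point of $f$ either. So the sequence $\tau,f(\tau),f^2(\tau),\ldots$ decreases strictly until $f$ is undefined, that is, until it reaches the label of a torsion simple object. If there is no such label, then $f$ fixes everything, so all simple objects are projective and $\cO(G)$ is semisimple. If $\lambda_0$ is the only such label, then by injectivity the labels moved by $f$ form a single chain $\lambda_1<\cdots<\lambda_\ell$, with $f(\lambda_i)=\lambda_{i-1}$. This proves (a).

We have seen that $M(\tau)$ cannot occur in $P(\lambda_i)$ if $f(\tau)=\tau$. So $P(\lambda_0)=M(\lambda_0)$. For $i>0$, the labels occurring in $P(\lambda_i)$ lie between $\lambda_{i-1}$ and $\lambda_i$, so its factors are just $M(\lambda_{i-1})$ and $M(\lambda_i)$, once each. Now (b) follows from (O2). Finally $\ell\ge1$, because $M(\lambda_0)$ is not torsion.
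\end{proof}

\subsection{}\label{resolution}
Suppose that $L(\lambda_0)$ is the only torsion simple object. By Lemma \ref{chain}(b), we may map each $M(\lambda_{i+1})$ onto the radical of $M(\lambda_i)$ to get an exact sequence
\begin{equation}\label{bgg}
0\to M(\lambda_\ell)\to\cdots\to M(\lambda_1)\to M(\lambda_0)\to L(\lambda_0)\to0.
\end{equation}
The map $M(\lambda_{i+1})\to M(\lambda_i)$ commutes with the Euler element, so it is given by a matrix of homogeneous polynomials of degree $h(\lambda_{i+1})-h(\lambda_i)>0$. Thus \eqref{bgg} is a minimal graded free resolution over $\C[V]$. Writing $\lambda_i=0$ for $i>\ell$, we get isomorphisms of $G$--modules
\begin{equation}\label{tor}
\lambda_i\cong\Tor_i^{\C[V]}(L(\lambda_0),\C)\qquad(i\ge0),
\end{equation}
and $\ell\le\dim V$ by Hilbert's syzygy theorem. Therefore $T(G)=\Z\theta$, where
\begin{equation}\label{theta}
\theta=[L(\lambda_0)]=\sum_{i=0}^\ell(-1)^i\lambda_i,\qquad \|\theta\|^2=\ell+1\le\dim V+1.
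\end{equation}
Note also that \emph{$\theta$ involves at most two linear characters}. Indeed, for $0<i<\ell$ we have $\dim\lambda_i=\rk L(\lambda_i)+\rk L(\lambda_{i+1})\ge2$.

\subsection{The finite-dimensional case}\label{identify}
We return to $G(m,1,n)$. The next lemma allows $n=1$, since we shall apply it to subgroups of $W$.

\begin{lem}
Let $m>1$ and $n\ge1$. Suppose that $\cO(W_n)$ has exactly one torsion simple object $L(\lambda_0)$, and that it is finite-dimensional. Then $\chi=\lambda_0$ is linear and $\ell=n$. Furthermore, there are integers $r>0$ and $1\le q\le m-1$, with $r\equiv q\pmod m$, such that $\dim L(\chi)=r^n$ and $\lambda_i=\wedge^i\h_q\otimes\chi$ for all $i$.
\end{lem}
\begin{proof}
Let $0\ne b\in\h$. Localising \eqref{bgg} at $b$ kills $L(\lambda_0)$ and leaves a bounded exact complex of free modules. Such a complex splits, so its fibre $0\to\lambda_\ell\to\cdots\to\lambda_0\to0$ at $b$ is exact. Hence, as representations of the stabiliser of $b$,
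\begin{equation}\label{fibre}
\lambda_0\subset\lambda_1\subset\lambda_0\oplus\lambda_2.
\end{equation}

Take $b=y_n$, with stabiliser $W_{n-1}$. By Section \ref{branching}, $\Res\lambda_1$ shares at most one constituent with each of $\Res\lambda_0$ and $\Res\lambda_2$. So \eqref{fibre} shows that $\lambda_0$ has exactly one removable node, and that $\lambda_1$ has at most two. Thus $\lambda_0$ is a rectangle in a single component. If $\mu$ is this rectangle with its corner removed, then $\lambda_1$ is obtained by adding a node to $\mu$.

Next take $b=y_1+\cdots+y_n$, with stabiliser $S_n$. If the added node were in the same component as $\lambda_0$, then $\lambda_0$ and $\lambda_1$ would restrict to distinct irreducible representations of $S_n$, contrary to \eqref{fibre}. So it is in another component, and therefore $\mu$ has at most one removable node. This forces the rectangle to be a row or a column. By Section \ref{labels}, $\chi=\lambda_0$ is linear and $\lambda_1=\h_q\otimes\chi$ for some $1\le q\le m-1$.

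Now \eqref{bgg} gives $L(\chi)=(\C[\h]/I)\otimes\chi$, where the ideal $I$ is generated by a copy of $\h_q$ in some degree $r>0$. The scalar matrix $\e\in W_n$ acts on this copy both by $\e^{-r}$ and by $\e^{-q}$, so $r\equiv q\pmod m$. Since $I$ has finite codimension, its $n$ generators form a regular sequence. Hence $\dim L(\chi)=r^n$, and the Koszul complex gives $\Tor_i^{\C[\h]}(L(\chi),\C)\cong\wedge^i\h_q\otimes\chi$. Comparing with \eqref{tor} finishes the proof.
\end{proof}

\subsection{}\label{symmetric}
It remains to show that the torsion simple object is finite-dimensional. We do this by ruling out torsion for the proper parabolic subgroups, beginning with the symmetric groups.

\begin{lem}
Let $m,n>1$, and suppose that $\cO(W_n)$ has exactly one torsion simple object. Then $T(S_k)=0$ for all $k\le n$.
\end{lem}
\begin{proof}
Otherwise, take the least $k$ with $T(S_k)\ne0$, and let $0\ne\varphi\in T(S_k)$. By Lemma \ref{parabolic}(a) and (c), $\varphi$ vanishes on every proper Young subgroup. So it is supported on a single conjugacy class, that of the $k$--cycles, and hence is orthogonal to no linear character of $S_k$. By Frobenius reciprocity, $\Ind_{S_k}^{W_n}\varphi$ involves all $2m\ge4$ linear characters of $W_n$. But it lies in $T(W_n)=\Z\theta$, and $\theta$ involves at most two of them.
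\end{proof}

\subsection{}\label{finite}
The subgroups $W_t$ are dealt with by comparing norms.

\begin{lem}
Let $m,n>1$, and suppose that $\cO(W_n)$ has exactly one torsion simple object. Then this object is finite-dimensional.
\end{lem}
\begin{proof}
Let $t$ be least with $T(W_t)\neq0$, so that $1\le t\le n$. By Lemma \ref{parabolic}(a) and \eqref{norm}, induction gives injections
$$T(W_t)\hookrightarrow T(W_{t+1})\hookrightarrow\cdots\hookrightarrow T(W_n)\cong\Z.$$
So for $t\le s\le n$, the category $\cO(W_s)$ has exactly one torsion simple object. Let $\theta_s$ be its class. The stabiliser of a nonzero point of $\C^t$ is conjugate to a product of symmetric groups and a group $W_s$ with $s<t$. By Lemma \ref{symmetric} and Lemma \ref{parabolic}(b) and (c), the torsion simple object of $\cO(W_t)$ is therefore finite-dimensional. So it suffices to show that $t=n$.

Suppose $t<n$. By Lemma \ref{identify}, $\|\theta_t\|^2=t+1$, and some linear character has coefficient $1$ in $\theta_t$. An extension of this character to $W_{t+1}$ has coefficient $1$ in $\Ind\theta_t$. Since $\Ind\theta_t$ is an integer multiple of $\theta_{t+1}$, we get $\Ind\theta_t=\pm\theta_{t+1}$. On the other hand, $\Res\theta_t\in T(W_{t-1})=0$. Now \eqref{norm} and \eqref{theta} give
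$$m(t+1)=\|\Ind\theta_t\|^2=\|\theta_{t+1}\|^2\le t+2,$$
which is impossible for $m\ge2$ and $t\ge1$.
\end{proof}

\subsection{}
We can now prove Theorem \ref{mainthm}. All torsion objects have image $0$ under $\KZ$, so $\cO$ has at most one torsion simple object. Since $\cO$ is not semisimple, Lemma \ref{chain} shows that it has exactly one. This object is finite-dimensional by Lemma \ref{finite}, while the other simple objects have positive rank and so are infinite-dimensional. Lemma \ref{identify} now gives parts (1) and (2), and shows that the chain of Lemma \ref{chain} is $\lambda_i=\wedge^i\h_q\otimes\chi$, $0\le i\le n$. Parts (3) and (5) are then Lemma \ref{chain}(a) and (b).

Finally, the simple objects outside the chain are projective and injective, so they split off from any object in which they occur. Every object of $\cO$ is therefore the direct sum of some of these simple objects and an object whose composition factors are among the $L(\lambda_i)$. There are no nonzero maps between summands of the two kinds. This is part (4), and the proof is complete. \qed

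\begin{rem}
Although Lemma \ref{chain} holds for every reflection group, Lemma \ref{finite} does not. For $S_3$ with $c=\frac12$, the Hecke algebra has two simple modules, so $\cO(S_3)$ has exactly one torsion simple object. But by \cite[Theorem 1.2]{BEG} it has no nonzero finite-dimensional object.
\end{rem}

\begin{thebibliography}{GGOR}

\bibitem[A1]{A1} S. Ariki, \emph{On the semi-simplicity of the Hecke algebra of $(\Z/r\Z)\wr S_n$}, J. Algebra \textbf{169} (1994), 216--225.

\bibitem[A2]{A2} S. Ariki, \emph{On the classification of simple modules for cyclotomic Hecke algebras of type $G(m,1,n)$ and Kleshchev multipartitions}, Osaka J. Math. \textbf{38} (2001), 827--837.

\bibitem[BEG]{BEG} Yu. Berest, P. Etingof and V. Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003), no. 19, 1053--1088.

\bibitem[BE]{BE} R. Bezrukavnikov and P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. (N.S.) \textbf{14} (2009), 397--425; arXiv:0803.3639.

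\bibitem[CE]{CE} T. Chmutova and P. Etingof, \emph{On some representations of the rational Cherednik algebra}, Represent. Theory \textbf{7} (2003), 641--650.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\cO$ for rational Cherednik algebras}, Invent. Math. \textbf{154} (2003), 617--651; arXiv:math/0212036.

\bibitem[Go]{Go} I. Gordon, \emph{On the quotient ring by diagonal invariants}, Invent. Math. \textbf{153} (2003), 503--518.

\bibitem[GGJL]{GGJL} S. Griffeth, A. Gusenbauer, D. Juteau and M. Lanini, \emph{Parabolic degeneration of rational Cherednik algebras}, arXiv:1502.08025.

\bibitem[Lo]{Lo} I. Losev, \emph{Supports of simple modules in cyclotomic Cherednik categories $\cO$}, arXiv:1509.00526.

\bibitem[LM]{LM} S. Lyle and A. Mathas, \emph{Blocks of cyclotomic Hecke algebras}, Adv. Math. \textbf{216} (2007), 854--878.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

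\bibitem[PW]{PW} E. Persson Westin, \emph{Tilting modules and exceptional sequences for leaf quotients of type $A$ zig-zag algebras}, arXiv:1812.04318.

\bibitem[Ro]{Ro} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. \textbf{8} (2008), 119--158.

\bibitem[RSVV]{RSVV} R. Rouquier, P. Shan, M. Varagnolo and E. Vasserot, \emph{Categorifications and cyclotomic rational double affine Hecke algebras}, Invent. Math. \textbf{204} (2016), 671--786.

\bibitem[St]{St} R. P. Stanley, \emph{Differential posets}, J. Amer. Math. Soc. \textbf{1} (1988), 919--961.

\bibitem[V]{Vale} R. Vale, \emph{On category $\cO$ for the rational Cherednik algebra of $G(m,1,n)$: the almost semisimple case}, J. Math. Kyoto Univ. \textbf{48} (2008), 27--47; arXiv:math/0606523.

\end{thebibliography}
\end{document}
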